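# A short proof of the theorem on missing sums and differences in dilating polytopes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Kulkarni, Miller, Moon, Wellens and Wilcox proved that a positive proportion of the subsets of $nP\cap\mathbb Z^D$ miss exactly $s$ sums and exactly $2d$ differences if and only if the lattice polytope $P$ is locally point symmetric. We give a short, self-contained proof. An exchange argument on convex combinations replaces their lattice-point estimates, and it treats sums and differences together. We also remove the dependence on results of Hegarty and of Nguyên and Soltan. As a by-product, the proportion converges, as the six authors conjectured.

## 1. Introduction

Let $P\subset\mathbb R^D$ be a convex polytope with vertex set $V\subset\mathbb Z^D$, and put $m=|V|$. We assume that $P$ is not a single point, as is implicit in [2]. It need not be full-dimensional. For $v\in V$ put
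$$P_v=P-v,\qquad K_v=\bigcup_{t\ge0}tP_v .$$
Thus $K_v$ is the closed convex cone generated by the vectors $u-v$, $u\in V$. Since $P_v$ is convex and contains $0$, the sets $tP_v$ increase with $t$, and $tP_v+t'P_v=(t+t')P_v$ for $t,t'\ge0$.

Two vertices are *strictly antipodal* if some linear functional attains its minimum on $P$ only at one of them and its maximum only at the other. The polytope is *locally point symmetric* if $V$ can be partitioned into strictly antipodal pairs $\{v,v'\}$ with $K_{v'}=-K_v$.

Write $S=nP\cap\mathbb Z^D$. The *missing sums* of a set $A\subseteq S$ are the elements of $(S+S)\setminus(A+A)$. Its *missing differences* are the elements of $(S-S)\setminus(A-A)$. Let $\rho_n^{s,d}$ be the probability that a uniformly random $A\subseteq S$ has exactly $s$ missing sums and exactly $2d$ missing differences.

**Theorem** ([2, Theorem 1.7]). *Let $s,d\ge0$ be integers. Then $\liminf_{n\to\infty}\rho_n^{s,d}>0$ if and only if $P$ is locally point symmetric. Otherwise $\rho_n^{s,d}\to0$.*

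### Previous work

Martin and O'Bryant [5] showed that a positive proportion of the subsets of an interval have more sums than differences. Their method is to fix the two ends of the set and choose the middle at random. Hegarty [3, Theorem 8] proved the Theorem for intervals, and Zhao [7] proved that $\rho_n^{s,d}$ converges in that case. Asada, Manski, Miller and Suh [1] gave simple constructions on the line that prescribe $|A+A|-|A-A|$, but not $s$ and $d$ separately. Kim and Miller [4] constructed related sets in higher dimensions.

The only proof of the full Theorem that I know is the original one [2, Sections 2–4 and Appendix A].

### What is new

The original proof has three substantial ingredients. We replace each by a short direct argument.

1. For necessity, [2] uses theorems of Nguyên and Soltan [6] on the number of strictly antipodal pairs. We use only that a convex set is connected (Lemma 1).
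2. For the middle sums, [2] splits $nP+nP$ into three regions. It then uses a compactness argument, a decomposition into simplicial cones, induction on the dimension, volume estimates and a divisor series. Differences need further lemmas. We replace this analysis by one exchange argument that works for both signs (Lemma 2).
3. To obtain the exact values $s$ and $2d$, [2] imports Hegarty's construction. That construction splits into two cases, one periodic modulo $12$ and one recursive. We use one explicit pair of sets for all $s,d$ (Lemma 4). In particular, we reprove Hegarty's theorem.

We keep the strategy of [5]. From [2] we keep the ideas of using uniquely represented differences and of working along two parallel edges. Sets of the form "an interval and one more point", as in Lemma 4, also appear in [1].

The only outside facts used are textbook ones. Each face of a polytope is the set of minimizers of a linear functional, and a point outside a closed convex cone can be separated from it by a linear functional.

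## 2. Necessity

For $v\in V$, let $N_v$ be the set of linear functionals $f$ with $f(u)>f(v)$ for all $u\in V\setminus\{v\}$. These sets are nonempty, open, convex and pairwise disjoint. Moreover,
$$K_v=\{z: f(z)\ge0\text{ for all }f\in N_v\}.\tag{1}$$
The inclusion $\subseteq$ is clear. If $z\notin K_v$, take a functional $g$ with $g\ge0$ on $K_v$ and $g(z)<0$. Adding to $g$ a small positive multiple of an element of $N_v$ gives an element of $N_v$ that is negative at $z$.

**Lemma 1.** *If $P$ is not locally point symmetric, then some linear functional attains its minimum on $P$ at only one vertex and its maximum at two or more vertices.*

*Proof.* Suppose there is no such functional. Then each $N_v$ is covered by the disjoint open sets $-N_u$, $u\in V$. Being connected, it lies in one of them, say $-N_{v'}$. Hence
$$N_v\subseteq -N_{v'}\subseteq N_{v''},$$
so $v''=v$ and $N_{v'}=-N_v$. Also $v'\ne v$, because $P$ is not a point. Thus the pairs $\{v,v'\}$ partition $V$ and are strictly antipodal, and (1) gives $K_{v'}=-K_v$. So $P$ is locally point symmetric. ∎

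Suppose $P$ is not locally point symmetric. Take $f$ as in Lemma 1, with its minimum at $v$ and its maximum at distinct vertices $u,w$. Consider the $n+1$ points
$$x_h=hu+(n-h)w\in S,\qquad h=0,\dots,n.$$
If $x-y=x_h-nv$ with $x,y\in S$, then applying $f$ shows that $y$ minimizes $f$ on $nP$. So $y=nv$ and $x=x_h$. Each $x_h\notin A$ therefore yields its own missing difference, and
$$\Pr(A\text{ misses at most }2d\text{ differences})\le 2^{-n-1}\sum_{j=0}^{2d}\binom{n+1}{j}\longrightarrow0.\tag{2}$$
In particular, $\rho_n^{s,d}\to0$.

## 3. Sufficiency

Now let $P$ be locally point symmetric. For a sign $\varepsilon=\pm1$, put $\bar v=v$ if $\varepsilon=1$ and $\bar v=v'$ if $\varepsilon=-1$. In both cases $v\mapsto\bar v$ is an involution of $V$, and
$$\varepsilon K_{\bar v}=K_v .$$

A *representation* of $k\in S+\varepsilon S$ is an ordered pair $(x,y)\in S^2$ with $x+\varepsilon y=k$. Let $r(k)\ge1$ be the number of representations. Each point of $S$ occurs in at most two of them, at most once in each position. We call the points
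$$k_v=nv+\varepsilon n\bar v\qquad(v\in V)$$
the *corners*. The dependence on $\varepsilon$ is left out of the notation.

### 3.1. A point with few representations is near a corner

**Lemma 2.** *There is a constant $C=C(P)$ such that, for all $n$, both signs and every $k\in S+\varepsilon S$, some vertex $v$ satisfies*
$$k-k_v\in C\,r(k)\,P_v .$$

*Proof.* The finitely many vertices of $\varepsilon P_{\bar v}$ lie in $K_v$. So there is a $q\ge1$ such that, for all $v$ and both signs,
$$\varepsilon P_{\bar v}\subseteq qP_v\qquad\text{and}\qquad \varepsilon P_v\subseteq qP_{\bar v}.\tag{3}$$
The second inclusion is the first with $\bar v$ in place of $v$.

Put $r=r(k)$, take a representation $(x,y)$ of $k$, and write
$$x=\sum_{u\in V}\lambda_u u,\qquad y=\sum_{u\in V}\mu_u\bar u,\qquad \lambda_u,\mu_u\ge0,\qquad \sum_u\lambda_u=\sum_u\mu_u=n .$$
Call a weight *large* if it is at least $qr$.

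*If $u\neq v$, then $\lambda_u$ and $\mu_v$ are not both large.* Suppose they are, and for $h=0,1,\dots,r$ consider the lattice points
$$x+h(v-u)\qquad\text{and}\qquad y+\varepsilon h(u-v).$$
The first arises from $x$ by moving weight $h$ from $u$ to $v$. The second arises from $y$ by moving weight $qh$ from $\bar v$ to the point $\bar v+\varepsilon(u-v)/q$, which lies in $P$ by (3). So both lie in $S$. These pairs are $r+1$ distinct representations of $k$, a contradiction.

It follows that there is a vertex $v$ with $\lambda_u,\mu_u\le mqr$ for all $u\ne v$. This is trivial if $n\le mqr$. If $n>mqr$, then $x$ and $y$ each have a large weight. These two weights must have the same index $v$, and then no other weight can be large.

By (3),
$$k-k_v=\sum_{u\ne v}\Big(\lambda_u(u-v)+\mu_u\,\varepsilon(\bar u-\bar v)\Big)\in m^2q(1+q)\,r\,P_v .$$
So $C=m^2q(1+q)$ works. ∎

### 3.2. One example gives a positive proportion

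**Lemma 3.** *For every $b\ge0$ there is a constant $c=c(P,b)>0$ such that, for all $n$ and all $B\subseteq S$ with $|S\setminus B|\le b$,*
$$\Pr(A+A=B+B\text{ and }A-A=B-B)\ge c .$$

*Proof.* Let $F\subseteq B$, to be chosen later, and condition on $F\subseteq A\subseteq B$. The points of $B$ then belong to $A$ independently, each with probability at least $1/2$.

Let $k\in S+\varepsilon S$. Each representation of $k$ shares a point with at most two others, so we can greedily select at least $r(k)/3$ pairwise disjoint ones. All but at most $b$ of them lie in $B$. Hence $k$ is missing with conditional probability at most $(3/4)^{r(k)/3-b}$.

Call $k$ *far* if its distance from every corner exceeds $R$. By Lemma 2, we can write $k=k_v+z$ with $|z|\le C\Delta\,r(k)$, where $\Delta$ is the diameter of $P$. A union bound over $\varepsilon$, $v$ and $z$ gives
$$\Pr(\text{some far sum or difference is missing}\mid F\subseteq A\subseteq B)\le\eta(R),\tag{4}$$
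where
$$\eta(R)=2m\sum_{z\in\mathbb Z^D,\ |z|>R}(3/4)^{|z|/(3C\Delta)-b}.$$
This is the tail of a convergent series that does not depend on $n$, $B$ or $F$. Fix $R$ with $\eta(R)\le1/2$.

At most $M=2m(2R+1)^D$ sums and differences are not far. For each of these that $B$ does not miss, choose one representation in $B$. Let $F$ be the set of points used, so that $|F|\le2M$.

The event $F\subseteq A\subseteq B$ has probability at least $2^{-b-2M}$. Given this event, with probability at least $1/2$ nothing far is missing, and then $A+A=B+B$ and $A-A=B-B$. So $c=2^{-b-2M-1}$ works. ∎

### 3.3. The example

It remains to delete boundedly many points of $S$ so that exactly $s$ sums and $2d$ differences are lost. We first work in $\mathbb N=\{0,1,2,\dots\}$. Intervals here are intervals of integers. Put
$$a=2s+2d+1,\qquad I=[s+1,\,a-d],\qquad J=[a+1,\,2a-d],$$
$$L=\{0\}\cup I\cup J\cup[3a+1,\infty),\qquad U=[0,a]\cup\{2a\}\cup[3a+1,\infty).$$

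**Lemma 4.** *We have*
$$U+U=\mathbb N,\qquad L+L=\mathbb N\setminus[1,s],\qquad L+U=\mathbb N\setminus[3a-d+1,\,3a].$$

*Proof.* Both $L$ and $U$ contain $0$ and every integer above $3a$, so only $[0,3a]$ needs checking.

The set $U+U$ contains $[0,a]+[0,a]$ and $[0,a]+2a$, which cover $[0,3a]$.

The set $L+L$ contains $0$ and avoids $[1,s]$. It also contains the four intervals
$$I,\quad I+I=[2s+2,\,2a-2d],\quad I+J=[a+s+2,\,3a-2d],\quad J+J=[2a+2,\,4a-2d].$$
By the choice of $a$, consecutive ones leave no gap, and $4a-2d\ge3a$. So they cover $[s+1,3a]$.

Finally, $(\{0\}\cup I\cup J)+[0,a]=[0,3a-d]$. Adding $2a$ to an element of $L$ gives a number that is at most $3a-d$ or at least $3a+1$. This determines $L+U$. ∎

Fix a vertex $w$ and an edge of $P$ at $w$. Let $e$ be the primitive lattice vector pointing from $w$ along this edge. A functional minimized on $P$ exactly on the edge is nonnegative on $K_w$, and it vanishes there exactly on the ray $\mathbb R_{\ge0}e$. This gives the following.

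> $(*)$ If two lattice vectors in $K_w$ have their sum in $\mathbb Ne$, then both lie in $\mathbb Ne$. The same holds for $K_{w'}=-K_w$ with $-e$ in place of $e$.

Let $n$ be large. The points $nw+je$ and $nw'-je$ with $0\le j\le3a$ are then distinct and lie in $S$. Define
$$X=\{nw+je: j\in\mathbb N\setminus L\}\cup\{nw'-je: j\in\mathbb N\setminus U\},\qquad B=S\setminus X .$$
Then $|X|\le6a$. Since $0\in L\cap U$ and the vertices of $nP$ are at least $n$ apart, $X$ contains no vertex of $nP$.

*The candidates.* Suppose $B$ misses $k\in S+\varepsilon S$. Every representation of $k$ uses a point of $X$, so $r(k)\le12a$. By Lemma 2, $k=k_v+z$ for some vertex $v$ and some $z\in12aC\,P_v$. For $n\ge12aC$, the pair $(nv+z,\ n\bar v)$ is therefore a representation of $k$. As $n\bar v\notin X$, we must have $nv+z\in X$.

Since $z$ is bounded independently of $n$, for large $n$ this forces $(v,z)=(w,je)$ or $(v,z)=(w',-je)$, with $0\le j\le3a$. So the only sums and differences that $B$ can miss are
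$$2nw+je,\qquad 2nw'-je,\qquad \pm(nw-nw'+je)\qquad(0\le j\le3a).\tag{5}$$

*Which candidates are missed.* Let $k=k_v+z$ be one of the points (5). Any representation $(x,y)$ of $k$ writes
$$z=(x-nv)+\varepsilon(y-n\bar v)$$
as a sum of two lattice vectors in $K_v$. By $(*)$, the representations of the points (5) are exactly
$$(nw+ie)+(nw+i'e),\qquad (nw'-ie)+(nw'-i'e),\qquad \pm\big((nw+ie)-(nw'-i'e)\big),$$
respectively, with $i,i'\in\mathbb N$ and $i+i'=j$. Hence $B$ misses these points exactly when $j\notin L+L$, $j\notin U+U$ and $j\notin L+U$, respectively.

For large $n$ the sums in (5) are distinct, and so are the differences. By Lemma 4, $B$ misses exactly $s$ sums and exactly $2d$ differences. Lemma 3 with $b=6a$ now gives $\rho_n^{s,d}\ge c>0$ for all large $n$. This completes the proof of the Theorem. ∎

## 4. Two by-products

This section is not needed for the Theorem. The first corollary is the second theorem of [2].

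**Corollary 5** ([2, Theorem 1.8]). *For every $P$, $s$ and $d$, the probability that $A$ misses exactly $s$ sums and at least $2d$ differences is bounded below by a positive constant for large $n$.*

*Proof.* If $P$ is locally point symmetric, apply the Theorem. Otherwise, note that Section 3 needs no symmetry if we consider only $\varepsilon=1$ and delete only $X=\{nw+je:j\in\mathbb N\setminus L\}$. It then shows that $A$ misses exactly $s$ sums with probability at least some $c>0$, for all large $n$. By (2), $A$ misses more than $2d$ differences with probability tending to $1$. ∎

The next statement was conjectured in [2, Section 6]. For intervals it is due to Zhao [7], whose idea of truncating to a bounded fringe we follow.

**Corollary 6.** *If $P$ is locally point symmetric, then $\rho_n^{s,d}$ converges as $n\to\infty$.*

*Proof.* Fix $R$. For each sign, a functional $f\in N_v$ is minimized over the corners only at $k_v$. So the corners are distinct, and hence at least $n$ apart.

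Let $z\in\mathbb Z^D$ with $|z|\le R$. Every representation of $k_v+z$ has the form
$$\big(nv+y,\ n\bar v+\varepsilon(z-y)\big),\qquad y\in\mathbb Z^D\cap K_v\cap(z-K_v).$$
There are finitely many such $y$, because $\{y\in K_v:f(y)\le f(z)\}$ is bounded for $f\in N_v$. For large $n$, each such $y$ does give a representation.

Thus, for large $n$, the numbers of missing sums and missing differences that are not far are fixed functions of the independent indicators $\mathbf 1[nv+y\in A]$, where $(v,y)$ ranges over a fixed finite set. Their joint distribution is therefore eventually independent of $n$.

By (4) with $B=S$, $F=\emptyset$ and $b=0$, something far is missing with probability at most $\eta(R)$. Hence
$$\limsup_n\rho_n^{s,d}-\liminf_n\rho_n^{s,d}\le2\eta(R).$$
Let $R\to\infty$. ∎

## References

[1] M. Asada, S. Manski, S. J. Miller and H. Suh, *Fringe pairs in generalized MSTD sets*, Int. J. Number Theory 13 (2017), 2653–2675.

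[2] T. Do, A. Kulkarni, S. J. Miller, D. Moon, J. Wellens and J. Wilcox, *Sets characterized by missing sums and differences in dilating polytopes*, J. Number Theory 157 (2015), 123–153. Numbering follows arXiv:1406.2052.

[3] P. V. Hegarty, *Some explicit constructions of sets with more sums than differences*, Acta Arith. 130 (2007), 61–77.

[4] E. Kim and S. J. Miller, *Constructions of generalized MSTD sets in higher dimensions*, J. Number Theory 235 (2022), 358–381.

[5] G. Martin and K. O'Bryant, *Many sets have more sums than differences*, in Additive Combinatorics, CRM Proc. Lecture Notes 43, Amer. Math. Soc., 2007, 287–305.

[6] M. H. Nguyên and V. Soltan, *Lower bounds for the numbers of antipodal pairs and strictly antipodal pairs of vertices in a convex polytope*, Discrete Comput. Geom. 11 (1994), 149–162.

[7] Y. Zhao, *Sets characterized by missing sums and differences*, J. Number Theory 131 (2011), 2107–2134.
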